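# Exact entanglement dynamics of a many-body quantum Floquet-Thouless pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the real-time dynamics of the dispersing Floquet Fredrickson-Andersen model, an interacting integrable quantum pump that deforms the Rule 54 automaton. For a quench from a family of product states, we prove a formula for every Rényi entropy of an interval, to leading order in time, at every ratio of time to interval length and every dispersion strength. It contains the quasiparticle formula for the von Neumann entropy. For Rule 54 it fills the gap between the known growth and saturation regimes: the crossover is a kink for Rényi index $\alpha>1$, while a third, nonlinear regime appears for $\alpha<1$. The winding of the bands makes the growth rates exactly independent of the dispersion below a threshold. We also prove that the operator entanglement of every local operator grows at most logarithmically.

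---

Integrability determines a spectrum, but it rarely gives the dynamics at finite density. Friedman, Gopalakrishnan and Vasseur [1] added dispersion to the Rule 54, or Floquet Fredrickson-Andersen (FFA), automaton [2]. They obtained the Bethe equations and hydrodynamics of the resulting pump, the DFFA model, and Gombor and Pozsgay later found its Yang-Baxter structure [3]. Exact entanglement dynamics has been confined to the model without dispersion. There the early growth rates and the saturation values of the Rényi entropies are known [4,5], as is a logarithmic bound on operator entanglement [6]. For general integrable models there are predictions: the quasiparticle picture for the von Neumann entropy [7], and space-time duality for the Rényi growth rates [8,9]. Reference [8] also discusses a possible extension to finite subsystems. Charge statistics in Rule 54 were recently obtained at all ballistic times from a hydrodynamic path integral [10]. We know of no derivation of the Rényi entropies at intermediate times, even for Rule 54.

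Here we extend the solution of Ref. [1] from the spectrum to the dynamics, with no hydrodynamic assumption. A nonlocal relabeling of the basis turns the DFFA model into free fermions. The relabeling does not preserve entanglement, because the image of a physical cut depends on the configuration. Rényi entropies are controlled by large deviations of this image, and we compute these exactly. The relabeling adapts the contraction of hard rods [11,12] and the conserved spacings of FFA [13]; a macroscopic version is used in Ref. [14]. All proofs are in the Supplemental Material.

*Model.*—Consider spins $s_j\in\{0,1\}$ (down, up) on the infinite chain, with Floquet operator
$$\hat F=e^{-i\lambda \hat H}\hat F_0 .$$
The FFA step $\hat F_0$ flips each odd spin that has an up neighbor, and then does the same for the even spins. The Hamiltonian of Ref. [1] is the sum, over all positions and with unit amplitudes, of the replacements
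$$
\begin{aligned}
&011000\leftrightarrow000110, && 0100\leftrightarrow0010, && 111011\leftrightarrow110111,\\
&01110\leftrightarrow00010, && 011011\leftrightarrow000111, && 01011\leftrightarrow01111,
\end{aligned}\tag{1}
$$
and of the mirror images of the last three.

*Free-fermion solution.*—Label the bond $(b,b+1)$ by $b$. As in Ref. [1], a quasiparticle sits on each bond whose two spins are up, and on both bonds of an isolated up spin (a *molecule*). Its species is $\nu=+1$ for odd $b$ and $\nu=-1$ for even $b$, and its unit cell is $x=\lfloor b/2\rfloor+1$. List the quasiparticles from left to right, but within a molecule list the right bond first. Define
$$y_i=x_i-\nu_i\sum_{l<i}\nu_l .\tag{2}$$
We place quasiparticle $i$ at site $y_i$ of one of two auxiliary chains, or *tapes*, according to its species.

**Theorem 1.** *The map (2) is a bijection from configurations with finitely many up spins to pairs of finite subsets of $\mathbb Z$. Reading these subsets as occupied fermion modes,*
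$$\hat F=\Gamma(u_+\oplus u_-),\qquad u_\pm=S^{\pm1}e^{-i\lambda(S+S^\dagger)},$$
*where $S$ is the unit shift to the right and $\Gamma$ is second quantization.*

The bands $\pm k+2\lambda\cos k$ are those of Ref. [1], and the sum in (2) produces its scattering shifts. We write $v(k)=1-2\lambda\sin k$, $v_{\max}=1+2|\lambda|$ and $\langle\cdot\rangle=\int_{-\pi}^{\pi}\frac{dk}{2\pi}(\cdot)$. The winding number is $\langle v\rangle=1$.

*Entanglement after a quench.*—We start from the product states of Refs. [4,5]. Every odd spin is down, and every even spin is in the state $\sqrt{1-\theta}\,|0\rangle+\sqrt\theta\,|1\rangle$ with $0<\theta<1$. Let $\rho$ be the state of $A=\{0,\dots,2\ell-1\}$ after $t$ periods, and let $S_\alpha=(1-\alpha)^{-1}\ln\mathrm{Tr}\rho^\alpha$. We take $t\to\infty$ with $\ell/t\to\zeta\in(0,\infty)$. Define
$$h(n)=-n\ln n-(1-n)\ln(1-n),\qquad d(n)=n\ln\frac n\theta+(1-n)\ln\frac{1-n}{1-\theta}.$$
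For real $w_1,w_2$ with $|w_1-w_2|\le\zeta$, for $\sigma=\pm$ and $i=1,2$, set
$$m_0^\sigma=\big\langle[\sigma(2v-w_1-w_2)-\zeta]_+\big\rangle,\qquad m_i^\sigma=2\big\langle[\sigma(v-w_i)]_+\big\rangle-m_0^\sigma,\tag{3}$$
where $[\cdot]_+$ is the positive part. Given six fillings $n_0^\sigma,n_1^\sigma,n_2^\sigma\in[0,1]$, set
$$\mathcal E=\sum_{i=1,2}\sum_\sigma m_i^\sigma h(n_i^\sigma),\qquad \mathcal D=\sum_{i=0,1,2}\sum_\sigma m_i^\sigma d(n_i^\sigma).$$

**Theorem 2.** *For all real $\lambda$ and all $\alpha>0$ with $\alpha\ne1$,*
$$\lim\frac1t\ln\mathrm{Tr}\rho^\alpha=\max\big[(1-\alpha)\mathcal E-\alpha\mathcal D\big].\tag{4}$$
*The maximum is over $w_1,w_2$ and the fillings, subject to*
$$w_i=\sum_\sigma\sigma\,(m_i^\sigma n_i^\sigma+m_0^\sigma n_0^\sigma),\qquad i=1,2.\tag{5}$$
*The von Neumann entropy is*
$$S_1=2h(\theta)\Big\langle\min\Big(\ell,\;2t\,\Big|\frac1{1+2\theta}-2\lambda\sin k\Big|\Big)\Big\rangle+o(t).\tag{6}$$

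These formulas have a simple reading. The quench emits pairs, with one member on each tape. Edge $i$ of $A$ drifts along the tapes with velocities $\pm w_i$, and by (5) the drift equals the charge pumped through that edge. There are $tm_i^\sigma$ pair modes that straddle only edge $i$, and $tm_0^\sigma$ that straddle the whole interval. The latter carry no entanglement, but they move both edges. Equation (6) proves the Alba-Calabrese formula [7] for this quench, with the dressed velocity predicted in Ref. [1].

*FFA limit.*—At $\lambda=0$ the maximum can be evaluated. Let $g=(1-\alpha)h-\alpha d$. Let $z$ be the positive root of $z^3=(1-\theta)^\alpha z^2+\theta^\alpha$, and set
$$n_\alpha=\frac{\theta^\alpha}{z^3},\quad \theta_\alpha=\frac{\theta^\alpha}{\theta^\alpha+(1-\theta)^\alpha},\quad r_\alpha=\frac{4\ln z}{1-\alpha},\quad \bar s_\alpha=\frac{2\ln[\theta^\alpha+(1-\theta)^\alpha]}{1-\alpha}.$$

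**Corollary 1.** *For Rule 54, up to $o(t)$,*
$$S_\alpha=\frac2{1-\alpha}\max_{0\le n\le1}\Big[g(n)\min\Big(\ell,\frac{2t}{1+2n}\Big)\Big].\tag{7}$$
*For $\alpha>1$ this equals $\min(r_\alpha t,\bar s_\alpha\ell)$. For $\alpha<1$ we have $n_\alpha<\theta_\alpha$, and*
$$S_\alpha=\begin{cases}r_\alpha t,& t/\ell\le\frac12+n_\alpha,\\[2pt] \dfrac{2\ell}{1-\alpha}\,g\Big(\dfrac t\ell-\dfrac12\Big),&\frac12+n_\alpha\le t/\ell\le\frac12+\theta_\alpha,\\[6pt] \bar s_\alpha\ell,& t/\ell\ge\frac12+\theta_\alpha .\end{cases}$$

The asymptotes $r_\alpha t$ and $\bar s_\alpha\ell$ are those of Refs. [4,5]. Inside the middle regime the entropy lies strictly below both.

*Adding dispersion.*—For $\zeta\ge4v_{\max}$ the two edges decouple and $S_\alpha=r_\alpha(\lambda)t+o(t)$. The optimal $w$ and a multiplier $\beta$ then satisfy
$$K(k)=\ln\big[(1-\theta)^\alpha+\theta^\alpha e^{\beta\sigma(k)}\big],\qquad \beta=-2\langle\sigma K\rangle,\qquad (1-\alpha)r_\alpha(\lambda)=4\langle\sigma vK\rangle,\tag{8}$$
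with $\sigma(k)=\mathrm{sgn}[v(k)-w]$. These equations are of the type proposed through space-time duality [8,9]. Here they are derived, and (4) fixes the signs and selects among solutions.

**Corollary 2.** *For $\alpha>1$, $r_\alpha(\lambda)=r_\alpha$ if $2|\lambda|\le1/(1+2n_\alpha)$, and $r_\alpha(\lambda)>r_\alpha$ otherwise. For $\alpha<1$, $r_\alpha(\lambda)=r_\alpha$ whenever $|\lambda|\le1/6$.*

The plateau is topological. While every mode outruns the drifting cut, the flux of modes through it involves the dispersion only through the winding number.

*Operator dynamics.*—Reference [1] identified special operators that stay weakly entangled. A logarithmic bound in fact holds for all local operators.

**Theorem 3.** *For every $\lambda$ and every local operator $O$ there is a constant $C$ with the following property. For all $t\ge2$, all $0<\epsilon\le\frac12$ and every cut of the chain, $O(t)=\hat F^{-t}O\hat F^t$ is within $\epsilon$, in operator norm, of a sum of at most $(t/\epsilon)^C$ product operators. Consequently its von Neumann operator entanglement is $O(\ln t)$.*

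This extends the bound of Ref. [6] to a model that does not map basis states to basis states. Integrability alone does not give such a bound, since another integrable circuit shows $\sqrt t$ growth [15].

*Conclusion.*—We have obtained the ballistic-scale evolution of all Rényi entropies in an interacting, dispersing Floquet pump, and bounded the entanglement of all its local operators. The results concern the infinite chain; we do not address completeness of the Bethe states on a ring. It would be interesting to extend (4) to the family of Ref. [3], whose scattering shifts depend on rapidity.

---

# Supplemental Material

Throughout, $C$ denotes constants that depend only on fixed parameters.

## I. THE MAP TO FREE FERMIONS

### A. Rods

Let $b_1,b_2,\dots$ be the bonds in the order of the list, and place a *rod* at $c_i=b_i+2i$. The parity of $c_i$ gives the species. The difference $c_{i+1}-c_i$ equals

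- $1$ inside a molecule;
- $3$ for consecutive bonds in a run of up spins;
- $4+r$ across a run of $r\ge1$ down spins.

The rods therefore determine the spins. A sequence of differences occurs if and only if it contains no $2$, no $4$, and no $1$ next to a $1$ or a $3$. Equivalently, rods of equal parity are at least $6$ apart.

If rod $i$ is the $n$th of its species, then $\nu_i\sum_{l<i}\nu_l=2n-1-i$. Equation (2) becomes
$$y=\lfloor c/2\rfloor+2-2n.\tag{S1}$$
This turns the rod constraint into $y_{n+1}>y_n$ on each tape, which proves the bijection.

### B. The FFA step

Each quasiparticle either sits on a bond touching an even up spin, or belongs to a molecule on an odd site. Group the quasiparticles by that site $j$, and let $r$ quasiparticles precede the group. For even $j$, the rods of the group are as follows.

| $(s_{j-1},s_{j+1})$ | $00$ | $11$ | $10$ | $01$ |
|---|---|---|---|---|
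| $c-j-2r$ | $2,3$ | $1,4$ | $1$ | $2$ |

The odd half-step exchanges $00\leftrightarrow11$ and $10\leftrightarrow01$, and leaves molecules on odd sites unchanged. Each group keeps its size, so each $r$ is unchanged. By the table, odd rods move by $+1$ and even rods by $-1$. For a molecule on an odd site this motion exchanges the two rods, as it should.

The even half-step does the same with the parities exchanged. Hence $\hat F_0$ moves rods of species $\nu$ by $2\nu$, so that $y\to y+\nu$.

### C. The Hamiltonian

Consider an allowed hop of a rod from $o-1$ to $o+1$. The other rods of its species are at least $7$ away from $o$. Rods of the opposite species closer than $6$ to $o$ have offsets in $\{0,\pm2,\pm4\}$, and no two of these offsets differ by $2$ or $4$. This leaves nine cases. Decoding the rods gives:

| offsets | change of spins |
|---|---|
| none | $011000\to000110$ |
| $0$ | $0100\to0010$ |
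| $2$ | $01110\to00010$ |
| $4$ | $011011\to000111$ |
| $-2,4$ | $01011\to01111$ |
| $-4,4$ | $111011\to110111$ |

The remaining cases $\{-2\}$, $\{-4\}$ and $\{-4,2\}$ are the mirror images of rows three to five. Conversely, each replacement in (1), wherever it occurs, moves one rod by $2$ and fixes the others.

Thus $\hat H$ is nearest-neighbor hard-core hopping on the two tapes. Order the fermions by species and then by position. Neither this hopping nor the shift then produces a sign, which proves Theorem 1. ∎

## II. THE IMAGE OF A CUT

### A. One cut

Assign the two quasiparticles of a molecule to its site, and any other quasiparticle to the right end of its bond. The list is ordered by assigned site.

Cut the chain after site $2X-1$. Suppose $n=n_++n_-$ quasiparticles are assigned to the left, with imbalance $q^*=n_+-n_-$. Then $b_n\le2X-2$ and $b_{n+1}\ge2X-1$. By (S1), quasiparticles of species $\nu$ satisfy
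$$y\le X-\nu q^*+1\ \text{ on the left},\qquad y\ge X-\nu q^*\ \text{ on the right}.\tag{S2}$$
Let $\eta_\nu$ be the largest of $X-\nu q^*-1$ and the left coordinates of species $\nu$. Cutting tape $\nu$ after $\eta_\nu$ separates the left quasiparticles from the right ones, and $|\eta_\nu-X+\nu q^*|\le1$.

The *label* of the cut consists of $q^*$, $\eta_\pm$ and the two spins adjacent to the cut. Configurations with a given label form a product set, (left spins) × (right spins). On this set, by (2), the spins on each side determine the tape contents on that side. The converse follows from the bijection.

For any integer $q$, define the charge
$$Q_X(q)=N_+(y\le X-q)-N_-(y\le X+q).$$
It is nonincreasing in $q$, and $|Q_X(q^*)-q^*|\le2$. Therefore
$$|q-q^*|\le|Q_X(q)-q|+2.\tag{S3}$$

### B. An interval

The region $A$ has cuts at $X_1=0$ and $X_2=\ell\ge2$. Let $\Lambda$ be the pair of labels, and let $\Delta=q_2^*-q_1^*$.

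Configurations with a given $\Lambda$ form a product set, (spins in $A$) × (spins outside $A$). Indeed, the only condition that needs checking is the value of $\eta_\nu$ at $X_2$. If $A$ holds no quasiparticle of species $\nu$, then $\nu\Delta\le0$, and (S2) shows that this value is $X_2-\nu q_2^*-1$. So it never depends on the spins left of $A$.

On tape $\nu$ the image of $A$ has at most $\ell-\nu\Delta+2$ sites and at least $\nu\Delta$ particles. Hence $|\Delta|\le\ell$.

Regard a bipartite state as a matrix $M$, and let $\|M\|=[\mathrm{Tr}(MM^\dagger)^\alpha]^{1/2\alpha}$ and $p=\min(1,2\alpha)$. Multiplication on either side by a contraction does not increase $\|M\|$, so neither does passing to a submatrix. Also [16],
$$\|M+M'\|^p\le\|M\|^p+\|M'\|^p.$$
For the physical state $\psi$ we have $\mathrm{Tr}\rho^\alpha=\|\psi\|^{2\alpha}$.

Let $\Psi$ be the image of $\psi$ on the tapes. For $q=(q_1,q_2)$ with $|q_2-q_1|\le\ell$, cut tape $\nu$ after the sites $X_i-\nu q_i$. This gives six segments. Project $\Psi$ onto $Q_{X_i}(q_i)=Q_i$ for $i=1,2$. Let $Z(q,Q)$ be the norm $\|\cdot\|$ of the result, with the two middle segments as one party. Distances $|Q-q|$ are in the maximum norm.

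**Lemma 1.** *If $\psi$ has at most $N$ quasiparticles, then*
$$Z(q,Q)\le C^{1+|Q-q|}\|\psi\|,\qquad \|\psi\|\le (N+2)^C\max_{|Q-q|\le2}Z(q,Q).$$

*Proof.* Fix $q$. Sort the configurations into *cells* by fixing $\Lambda$ and the occupations of the tape sites between each $\eta_\nu$ and the corresponding $X_i-\nu q_i$. The charges $Q$ are constant on a cell. A cell is a product set for both bipartitions, since they differ only by sites whose occupations are fixed. Its amplitudes therefore form a common submatrix of $\psi$ and of the projected $\Psi$.

By (S3), at most $C^{1+|Q-q|}$ cells have a given $Q$. This gives the first bound. For the second, split $\psi$ into its $O(N^2)$ labels, and for each take $q=q^*$, so that $|Q-q|\le2$. ∎

We may ignore any sign that depends only on the particle numbers of the six segments modulo $4$. Splitting rows and columns by these residues shows that it changes $Z$ by a bounded factor. This covers the signs from reordering fermion modes by party.

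## III. PROOF OF THEOREM 2

### A. The state on the tapes

Keep the initial superpositions on the sites $2x$ with $x+1$ in a window $W$, and set all other spins down. Take $W$ centered at the origin with $|W|\simeq\kappa t$.

By the Lieb-Robinson bound [17], this changes $\rho$ by at most $e^{-\kappa' t}$ in trace norm, where $\kappa'\to\infty$ as $\kappa\to\infty$. The matrix $\rho$ has $4^\ell$ eigenvalues, and $\mathrm{Tr}\rho^\alpha\ge4^{-\alpha\ell}$. So for a large fixed $\kappa$, the relative change of $\mathrm{Tr}\rho^\alpha$ tends to zero.

All up spins are initially molecules. By (2), a molecule at $2x$ occupies $y=x+1$ on both tapes. Hence, up to a sign $(-1)^{n(n-1)/2}$ for $n$ pairs, which we may ignore,
$$\Psi=\prod_{f}\Big[\sqrt{1-\theta}+\sqrt\theta\;a_+^\dagger(u_+^tf)\,a_-^\dagger(u_-^t\bar f)\Big]|0\rangle .\tag{S4}$$
Here $f$ runs over any orthonormal basis of $\ell^2(W)$. The basis is arbitrary because the product is proportional to the exponential of a pair operator built from $\sum_f f\otimes\bar f$.

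### B. Classical pairs

Take $W$ to be a union of blocks of length $B=\lfloor t^{2/3}\rfloor$. Let $f$ be the plane wave with momentum $k\in2\pi\mathbb Z/B$ on the block centered at $\xi$.

The position operator evolves as $u_+^{-t}\hat yu_+^t=\hat y+t\,v(\hat k)$. Since $v(\hat k)$ is a nearest-neighbor operator, the vector $[v(\hat k)-v(k)]f$ has norm $O(B^{-1/2})$. Thus $u_+^tf$ has root-mean-square distance $O(B)$ from its classical position $\xi+v(k)t$. Likewise $u_-^t\bar f$ is within $O(B)$ of $\xi-v(k)t$.

Fix $q$, and assign each evolved packet to the segment containing its classical position. For each of the $B$ momenta, these positions are spaced by $B$. By Chebyshev's inequality, the total weight of all packets outside their assigned segments is $\delta=O(B)$, uniformly in $q$.

We now move each packet exactly into its segment. Add $|W|$ empty auxiliary modes to each segment; this does not affect $Z$. Let $T$ be the isometry whose columns are the evolved packets. For a segment $r$, let $T_r$ be the block of $T$ with rows in $r$ and columns assigned to $r$. Write $T_r=T_r'|T_r|$ with $T_r'$ an isometry into $r$, and set $T'=\bigoplus_rT_r'$. Then
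$$\mathrm{Tr}\,T'^\dagger T=\sum_r\mathrm{Tr}|T_r|\ge\sum_r\mathrm{Tr}|T_r|^2=2|W|-\delta,$$
so $\|T-T'\|_{\rm HS}^2\le2\delta$.

In the space $E=\mathrm{Ran}\,T+\mathrm{Ran}\,T'$, let $P$ and $P'$ project onto the complements of the two ranges. Define a unitary $V$ by $VT=T'$, by $V=1$ on $E^\perp$, and on $\mathrm{Ran}\,P$ by an isometry onto $\mathrm{Ran}\,P'$ from the polar decomposition of $P'P$. Then
$$\|(V-1)P\|_{\rm HS}^2=2\,\mathrm{Tr}(P-|P'P|)\le2\,\mathrm{Tr}(P-PP')=2\|P(T'-T)\|_{\rm HS}^2.$$
Therefore $\|V-1\|_{\rm HS}^2\le6\delta$, and $V-1$ has rank $O(t)$. By Hölder's inequality, the eigenvalues $\gamma_j$ of $V-1$ satisfy
$$\sum_j|\gamma_j|^p=O(t^{1-p/6})=o(t).\tag{S5}$$

The state $\Psi_0=\Gamma(V)\Psi$ has the form (S4), with every mode inside its assigned segment. Let $Z_0(q,Q)$ be its projected norm.

### C. Comparison of the two states

The relevant projections are exponentially small, so we need a multiplicative comparison.

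**Lemma 2.** *Fix $\epsilon>0$ and $R>0$. For large $t$, uniformly in $q$ and $Q$,*
$$Z(q,Q)\le e^{o(t)}\max_{|Q'-Q|\le\epsilon t}Z_0(q,Q')+e^{-Rt}.$$
*The same holds with $Z$ and $Z_0$ exchanged.*

*Proof.* In terms of the eigenvectors $\phi_j$ of $V$,
$$\Gamma(V)=\prod_j\big[1+\gamma_j\,a^\dagger(\phi_j)a(\phi_j)\big].$$
Split each $\phi_j$ over the six segments and expand. This gives $\Gamma(V)=\sum_\omega c_\omega O_\omega$, where $O_\omega$ contains $|\omega|$ nontrivial factors. Each $O_\omega$ is a product of contractions on the two parties, and shifts each charge by a definite amount of size at most $2|\omega|$. For every fixed $\mu$, (S5) gives
$$\sum_\omega|c_\omega|^pe^{\mu|\omega|}\le\exp\Big(36\,e^\mu\sum_j|\gamma_j|^p\Big)=e^{o(t)}.$$

Apply the charge projection and the $p$-triangle inequality to $\Psi_0=\sum_\omega c_\omega O_\omega\Psi$. The terms with $2|\omega|\le\epsilon t$ give the maximum. All projected norms are at most $e^{Ct}$, since the matrices have rank $e^{O(t)}$. So the other terms contribute at most $e^{Ct-\mu\epsilon t/2+o(t)}$ to the $p$th power, and we take $\mu$ large. Using $V^\dagger$ gives the other direction. ∎

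### D. Counting

Set $w_i=-q_i/t$. The $+$ member of the pair $(\xi,k)$ is left of cut $i$ when $\xi\le X_i-(v-w_i)t$. The $-$ member is left of it when $\xi\le X_i+(v-w_i)t$. So the pair straddles cut $i$ when $\xi$ lies in an interval of half-width $|v-w_i|t$ around $X_i$. If occupied, it then contributes $-\sigma$ to $Q_i$, where $\sigma=\mathrm{sgn}(v-w_i)$.

If $|w_i|>v_{\max}$, all contributions to $Q_i$ have the sign opposite to $q_i$. Then $Z_0(q,Q)=0$ for $Q$ near $q$. We may therefore assume $|w_i|\le v_{\max}$, a bound that also follows from (5).

Since $|w_1-w_2|\le\ell/t$, the two intervals overlap in a length $[\,|v-w_1|t+|v-w_2|t-\ell\,]_+$. This is nonzero only if the two signs agree. Now sum over blocks and momenta. The number of pairs of sign $\sigma$ straddling both cuts is $tm_0^\sigma+o(t)$, and the number straddling only cut $i$ is $tm_i^\sigma+o(t)$. These estimates are uniform in $q$.

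Pairs that straddle no cut factor out. Pairs that straddle one cut are shared between the parties, and their occupation patterns label the Schmidt vectors. Pairs that straddle both cuts lie in the outer party. A squared Schmidt value of the projected $\Psi_0$ is therefore the probability of a pattern, times the probability that the outer pairs complete the charges to $Q$.

By Stirling's formula, up to polynomial factors:

- a shared class of $M$ pairs at filling $n$ has $e^{Mh(n)}$ patterns, each of probability $e^{-M[h(n)+d(n)]}$;
- an outer class of $M$ pairs has filling $n$ with probability $e^{-Md(n)}$.

There are polynomially many choices of fillings. Hence
$$\ln Z_0(q,Q)^{2\alpha}=t\max\big[(1-\alpha)\mathcal E-\alpha\mathcal D\big]+o(t),\tag{S6}$$
where the maximum is over the fillings that produce the charges $Q$. These satisfy
$$-Q_i/t=\sum_\sigma\sigma(m_i^\sigma n_i^\sigma+m_0^\sigma n_0^\sigma)+o(1).$$

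*Upper bound.* Combine the second bound of Lemma 1 with Lemma 2 and (S6). This bounds $\limsup t^{-1}\ln\mathrm{Tr}\rho^\alpha$ by the maximum in (4), with (5) relaxed by $O(\epsilon)$. Let $\epsilon\to0$, using continuity and compactness.

*Lower bound.* Round a maximizer of (4) to admissible integers $q$ and integer occupation numbers. The resulting charges satisfy $|Q-q|=o(t)$, and $Z_0(q,Q)$ attains the exponential rate in (4). By Lemma 2, $Z(q,Q')$ attains at least this rate for some $Q'$ within $\epsilon t$ of $Q$. The first bound of Lemma 1 transfers it to $\|\psi\|$, with a loss $e^{C\epsilon t}$. Letting $\epsilon\to0$ proves (4).

### E. The von Neumann entropy

If $\mathcal D=0$, every nonempty class has filling $\theta$. Then (5) reads $w_i=2\theta(1-w_i)$, so $1-w_i=1/(1+2\theta)$. At this point (3) gives
$$\mathcal E=\mathcal E_*:=2h(\theta)\big\langle\min(\zeta,2|v-w_1|)\big\rangle .$$

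The maximum in (4) is at least $(1-\alpha)\mathcal E_*$. It follows that $\lim S_\alpha/t$ lies between $\mathcal E_*$ and the value of $\mathcal E$ at a maximizer, and that $\mathcal D=O(|1-\alpha|)$ there. By compactness, $\lim S_\alpha/t\to\mathcal E_*$ as $\alpha\to1$ from either side. Since $S_\alpha$ is monotone in $\alpha$, (6) follows. ∎

## IV. EVALUATION OF THE MAXIMUM

We use the identity
$$\max_n\,[g(n)+\beta n]=\ln\big[(1-\theta)^\alpha+\theta^\alpha e^\beta\big].$$
Taking $\beta=0$ shows that the concave function $g$ peaks at $\theta_\alpha$. Taking $\beta=-2\ln z$ shows that $g(n)\le(1+2n)\ln z$, with equality only at $n_\alpha$. For $\alpha>1$ we have $g<0$ and $z<1$. For $\alpha<1$ we have $z>1$, and hence $n_\alpha<\theta_\alpha$.

### A. Corollary 1

At $\lambda=0$, (5) forces $w_i<1$, so only $\sigma=+$ occurs and we drop this index. Since $m_i+m_0=2(1-w_i)$, the constraints read
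$$m_i(1+2n_i)+m_0(1+2n_0)=2 .$$
Let $m=(m_1+m_2)/2$ and $n=(m_1n_1+m_2n_2)/2m$. By (3), $m\le\zeta$, with equality if $m_0>0$. Averaging the two constraints then gives $m=\min(\zeta,2/(1+2n))$.

By concavity, the objective in (4) is at most $2mg(n)$. For each $n$ this value is attained with $w_1=w_2$, $n_1=n_2=n$, $n_0=\theta$ and $m_0=[2-m(1+2n)]/(1+2\theta)$. This proves (7).

For $\alpha>1$, negativity of $g$ turns the bracket in (7) into the larger of $\ell g$ and $2tg/(1+2n)$, and we maximize each separately. For $\alpha<1$, the bracket is $\ell g$ for $n\le t/\ell-\frac12$, and $2tg/(1+2n)$ above that point. These functions are unimodal, with peaks at $\theta_\alpha$ and $n_\alpha$. The maximizer is thus the point of $[n_\alpha,\theta_\alpha]$ closest to $t/\ell-\frac12$. ∎

### B. Equation (8) and Corollary 2

For $\zeta\ge4v_{\max}$ we have $m_0^\pm=0$. With $m^\sigma=2\langle[\sigma(v-w)]_+\rangle$, (4) becomes
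$$(1-\alpha)r_\alpha(\lambda)=2\max\sum_\sigma m^\sigma g(n^\sigma),\qquad w=m^+n^+-m^-n^-.$$
The constraint determines $w$ as a differentiable function of the fillings. Since $g'$ diverges at $0$ and $1$, nonempty classes have interior optimal fillings. Stationarity of $\sum_\sigma m^\sigma[g(n^\sigma)+\sigma\beta n^\sigma]-\beta w$ in $n^\sigma$ and $w$ then gives (8).

The winding $\langle v\rangle=1$ gives $m^+-m^-=2(1-w)$. The constraint becomes
$$m^+(1+2n^+)=2+m^-(1+2n^-).$$
For $\alpha>1$ it follows that
$$\sum_\sigma m^\sigma g(n^\sigma)\le\big[2+2m^-(1+2n^-)\big]\ln z\le2\ln z .$$
Equality holds exactly when $m^-=0$ and $n^+=n_\alpha$. This means $1-w=1/(1+2n_\alpha)$ and $w\le1-2|\lambda|$, which is the stated threshold.

For $|\lambda|\le1/6$ we have $v\ge2/3$. The inequality $w\le m^+$ then forces $w\le2/3$. Thus $m^-=0$ on the whole feasible set, and the problem is the same as at $\lambda=0$. ∎

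## V. PROOF OF THEOREM 3

### A. Reduction to Gaussian operators

By the Lieb-Robinson bound, $O(t)$ is within $\epsilon/3$ of an operator supported in $[-R,R]$, with $R=C(t+\ln\epsilon^{-1})$. Let $\Pi$ project onto configurations with no up spin outside this range. It suffices to approximate $\Pi O(t)\Pi$ within $\epsilon/3$, as an operator on $[-R,R]$. On the range of $\Pi$, particle numbers, imbalances and tape coordinates are $O(R)$.

Write $O$ as a sum of matrix units $|s'\rangle\langle s|$, padded so that $s$ and $s'$ agree on two sites at each end. Take a cut $X$ just to the left of the support, and fix its imbalance $q$. By (2), a matrix unit does three things:

- it fixes the tape coordinates to the left of its support;
- it replaces the quasiparticles inside the support;
- it shifts the coordinates to the right by $-\nu\Delta$, where $\Delta$ is the change of imbalance.

We need to recognize the pattern $s$ on the tapes. Fix $Q=Q_X(q)$ with $|Q-q|\le2$, and fix the occupations of windows of large constant width around $X-\nu q$. Let $n$ be the total number of particles counted in $Q_X(q)$. For a particle in a window, (S1) reads
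$$\lfloor c/2\rfloor-n=y+\nu Q+2r-2,$$
where $r$ is its rank on its tape relative to the center of the window. So the fixed data determine $c_i-2n$ and $i-n$ for all rods near $2(X+n)$. They therefore determine $b_i=c_i-2i$, the spins near the cut, and $q^*$.

Impose the value of $Q$ by a Fourier sum of $O(R)$ terms $e^{i\varphi Q_X(q)}$. On states with $O(R)$ particles, $O$ is then a sum of at most $R^C$ operators $\mathcal A'^\dagger\,\Gamma(G_+\oplus G_-)\,\mathcal A$ with bounded coefficients. Here $\mathcal A$ and $\mathcal A'$ are products of boundedly many annihilation operators. Each $G_\nu$ is a contraction of the form
$$G_\nu=e^{i\varphi_1}P_{\le a}+e^{i\varphi_2}S^{-\nu\Delta}P_{>a'},$$
where the projectors select the sites on either side of the window $(a,a']$. The phases include the fermionic signs.

Now evolve in time, and compress to the $O(R)$ relevant tape sites with a projector $J$. The form above is preserved, with the contraction $G=Ju^{-t}(G_+\oplus G_-)u^tJ$ and $u=u_+\oplus u_-$.

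### B. Singular values

We use the following bound [18]. Let $A_1,A_2$ be Hermitian matrices with spectra in $[a_1,b_1]$ and $[a_2,b_2]$, where $b_1<a_2$. If $A_1Y-YA_2$ has rank at most $2$, then the singular values of $Y$ satisfy
$$\tau_{1+2j}\le4\tau_1\,e^{-\pi^2j/\ln(16\gamma)},\qquad \gamma=\frac{(a_2-a_1)(b_2-b_1)}{(a_2-b_1)(b_2-a_1)} .$$

The projector $P(t)=u_\nu^{-t}P_{\le a}u_\nu^t$ commutes with $\hat y+t\hat v_\nu$, where the velocity $\hat v_\nu$ is a nearest-neighbor operator that commutes with $u_\nu$. Hence
$$[\hat y,P(t)]=-t\,u_\nu^{-t}[\hat v_\nu,P_{\le a}]u_\nu^t$$
has rank at most $2$. The bound thus applies to the off-diagonal block of $JP(t)J$ across any tape cut, with $\gamma=O(R)$.

The shift commutes with $u_\nu$, and it commutes with $J$ and with the cut up to bounded rank. So the singular values of the off-diagonal part of $G$ obey $\tau_j\le Ce^{-j/(C\ln R)}$. In particular,
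$$\sum_j\tau_j^{1/2}\le C\ln R.\tag{S7}$$

### C. Expansion across the physical cut

It suffices to treat a cut after an odd site, since moving the cut by one site changes the rank by at most a factor $4$. Fix the label of this cut on the input side; there are $O(R)$ choices. Split $G$ at the corresponding $\eta_\pm$:
$$G=G_0+\sum_j\tau_j|f_j\rangle\langle f_j'| .$$
Here $G_0$ is a block-diagonal contraction, and each unit vector $f_j,f_j'$ lies on one side of the cut.

Iterate the identity
$$\Gamma\big(M+\tau|f\rangle\langle f'|\big)=\Gamma(M)+\tau\,a^\dagger(f)\,\Gamma(M)\,a(f').$$
This expands $\Gamma(G)$ over subsets $\omega$ of the indices $j$, with coefficients $\prod_{j\in\omega}\tau_j$. Including $\mathcal A$, $\mathcal A'$ and the signs, each term is a sum of boundedly many products of contractions across the tape cut. Each such product changes the left charge by at most $|\omega|+C$.

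By (S3), the output imbalance differs from the input imbalance by at most $|\omega|+C$. Resolve the output into cells, as in Lemma 1. This splits each term into at most $C^{1+|\omega|}$ products of contractions across the physical cut. With (S7), we obtain
$$\Pi O(t)\Pi=\sum_i c_i\,L_i\otimes L_i',\qquad \Sigma:=\sum_i|c_i|^{1/2}\le R^C\prod_j\big(1+C\tau_j^{1/2}\big)\le R^{C'},$$
where $L_i$ and $L_i'$ are contractions.

Keep the $\chi$ terms with the largest $|c_i|$. Every discarded term has $|c_i|^{1/2}\le\Sigma/\chi$, so the error is at most $\Sigma^2/\chi$. Choosing $\chi=\lceil3\Sigma^2/\epsilon\rceil$ proves the first claim.

Finally, let $p_1\ge p_2\ge\dots$ be the normalized squared Schmidt values of $O(t)$ in the trace inner product. The weight beyond index $(t/\epsilon)^C$ is $O(\epsilon^2)$ for every $\epsilon\le\frac12$, so $\sum_ip_i\ln i=O(\ln t)$. Comparison with the distribution $6/(\pi i)^2$ gives
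$$-\sum_ip_i\ln p_i\le2\sum_ip_i\ln i+\ln\frac{\pi^2}{6}=O(\ln t).\qquad∎$$
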